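# Optimal rate of tripartite entanglement between single remote emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three remote trapped ions have recently been heralded into a Greenberger–Horne–Zeilinger (GHZ) state by detecting one photon from each [1]. At photon efficiency $p$, that scheme succeeds with probability $p^3/4$ per attempt. The known two-photon alternative without local gates has a rate of order $\delta^2p^2$ at infidelity $\delta$. Here we give a protocol with one atom per node and no two-qubit gates whose rate approaches $4p^2$ while its infidelity vanishes as $p\to0$. We prove that this is optimal, including the constant, among all adaptive protocols with single emitters and a memoryless photon-counting station. We also determine the asymptotically optimal rate at every fidelity above $3/4$. For ideal emitters with $p=1\%$, the protocol gives 84 times the three-photon rate per attempt at fidelity 0.957. A variant heralds exact GHZ states at a rate approaching $4p^3$. All results are theoretical.

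---

Photon loss sets the speed of a quantum network, and its cost grows with the number of photons that must be detected together. Free-space links between trapped ions detect about one emitted photon in a hundred, so each additional photon costs two orders of magnitude in rate.

Three-node GHZ states have been produced in atomic ensembles [2] and diamond color centers [3], and more recently in single atoms. Goetting *et al.* [1] used three $^{138}$Ba$^+$ ions and a three-photon analyzer [4], reaching a fidelity between 0.841 and 0.881 at $0.095\ \mathrm{s}^{-1}$. Seubert *et al.* [5] used optical cavities and three detected photons, reaching a fidelity of 0.77 at a raw rate of $0.25\ \mathrm{s}^{-1}$.

There are two known ways to need fewer detections. A node with a memory qubit and local gates can store one Bell pair while making the next [3]. Without a memory, weakly excited atoms can be heralded into a GHZ state by two photons, as shown by Shimizu *et al.* [6] and developed for four nodes in Refs. [7,8]. Both photons then come from weak emitters, and the three-node version of Ref. [6] has a rate of order $\delta^2p^2$. For $p=1\%$ and $\delta$ of a few percent, this is comparable to $p^3/4$.

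Here, we remove the factor $\delta^2$ in the high-loss limit and show that the resulting rate is the best possible. The target is

$$|\Psi_{\rm GHZ}\rangle=\frac{|000\rangle+|111\rangle}{\sqrt2},\tag{1}$$

and the rate $r$ is the inverse of the mean number of attempts needed to deliver it.

The protocol combines several known ingredients:

- single-photon heralding [9];
- repeated emission to reject errors [10];
- unbalanced intermediate states [11];
- interference of a slowly emitted photon with a train of weak pulses, which Tissot *et al.* [12] used to link an ion to a down-conversion source and a multimode memory.

The new step is to let the third atom, reset in every attempt, supply the weak pulses. This restores the balance of an almost unentangled pair at no leading-order cost in rate.

## Entanglement with two detected photons

Each of the nodes $A$, $B$ and $C$ holds one atom with long-lived levels $|0\rangle,\dots,|3\rangle$. An emitted photon is detected at a central station with probability $p$ and lost with probability $q=1-p$. A *click* means that exactly one photon is detected in an attempt. We write $\bar x=1-x$ and $\bar b=1-b$.

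To *excite an atom with probability $x$* is to prepare

$$\sqrt{\bar x}\,|0\rangle|{\rm vac}\rangle+\sqrt x\,|1\rangle|{\rm photon}\rangle.\tag{2}$$

The protocol has two stages and three parameters: probabilities $x$ and $b$, and an integer $N$.

**Stage 1.** Atoms $A$ and $C$ are excited with probability $x$, and atom $B$ with a small probability $b$. The light from $B$ is divided equally. One half meets the light from $A$ on a 50:50 beam splitter, and the other half meets the light from $C$. Attempts are repeated until there is a click.

By symmetry, suppose the click is on the side of $A$. After a sign correction, the pair $AB$ has the unnormalized state

$$|\chi\rangle\langle\chi|+\tfrac32qxb\,|11\rangle\langle11|,\qquad|\chi\rangle=\sqrt{x\bar b}\,|10\rangle+\sqrt{\bar xb/2}\,|01\rangle.\tag{3}$$

For $x$ near one this state is barely entangled, but it is heralded at the high rate of about $2p$.

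**Stage 2.** The fibers from $A$ and $C$ are switched onto one 50:50 beam splitter. For $t=1,\dots,N$:

1. Atom $A$, if in $|1\rangle$, emits a photon and moves to $|2\rangle$ with probability $1/(N-t+1)$. Its single photon is thus spread evenly over the $N$ attempts.
2. Atom $C$ is reset and excited with probability $b$.
3. If nothing is detected, any population of $A$ in $|2\rangle$ is pumped to $|3\rangle$, and the sequence continues.
4. After a click, $A$ is projected onto the span of $|0\rangle$ and $|2\rangle$. If the projection succeeds, the state is accepted.

The protocol returns to stage 1 after a failed projection, a multiple detection, or $N$ empty attempts. Acceptance is decided before the state is used, so the protocol is event-ready.

Two histories lead to acceptance without a lost photon. In the first, $A$ supplies both clicks and the atoms end in $|200\rangle$. In the second, $B$ supplies the first click, $C$ supplies the second, and the atoms end in $|011\rangle$.

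The second history starts with the small amplitude in Eq. (3). However, $C$ has $N$ independent chances to deliver its photon, whereas $A$ has one photon in total. A long second stage therefore equalizes the two histories even when $b$ is small.

## State fidelity and entanglement rate

Define

$$u=\frac b{\bar b},\qquad z^2=\frac{Nu^2\bar x}{2x},\qquad Z=1+z^2+\tfrac72qu+3q^2u^2.\tag{4}$$

Any $z>0$ is obtained by choosing $x=Nu^2/(Nu^2+2z^2)$. As shown in Appendix A, the accepted state is exactly

$$\rho=\frac1Z\Big(|\xi\rangle\langle\xi|+2qu\,|201\rangle\langle201|+\tfrac32qu\,|210\rangle\langle210|+3q^2u^2\,|211\rangle\langle211|\Big),\tag{5}$$

with $|\xi\rangle=|200\rangle+z|011\rangle$. After local relabeling of levels, the GHZ fidelity and the rate satisfy

$$\mathcal F=\frac{(1+z)^2}{2Z},\qquad r\ge\frac{2p^2x(1-px)\,\bar b^2\,(1-Npb/2)\,Z}{1+Np(2x+b)}.\tag{6}$$

Take $z=1$, $u=p^{1/4}$ and $N=\lceil p^{-3/4}\rceil$. Then $x\to1$ and $Np\to0$ as $p\to0$, so

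$$1-\mathcal F=O(p^{1/4}),\qquad r\ge4p^2\big[1-O(p^{1/4})\big].\tag{7}$$

The protocol also helps at very small infidelity. For $p\le0.01$ and $0<\delta\le2\sqrt p$, it reaches $\mathcal F\ge1-\delta$ with $r\ge\delta p^{3/2}/5$ (Appendix B).

Table I evaluates the closed formulas at $p=0.01$, the geometric mean of the expected efficiencies in Ref. [1].

**Table I.** Performance of ideal emitters at $p=0.01$, with $z=1$. Entries for the new protocols follow from Eqs. (6) and (8) and are rounded down.

| Protocol | $u$ | $N$ | $x$ | $\mathcal F$ | $r/p^2$ | Gain over $p^3/4$ |
|---|---|---|---|---|---|---|
| Three-photon analyzer [1,4] | – | – | – | 1 | 0.0025 | 1 |
| Three clicks | 1/3 | 27 | 3/5 | 1 | 0.0092 | 3.6 |
| Two clicks | 1/200 | 2000 | 1/41 | 0.991 | 0.044 | 17 |
| Two clicks | 1/40 | 400 | 1/9 | 0.957 | 0.21 | 84 |
| Two clicks | 1/20 | 200 | 1/5 | 0.917 | 0.39 | 158 |

## Exact GHZ states with three detected photons

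The same idea improves the factor $1/4$ with no intrinsic infidelity. Stage 1 is unchanged. In stage 2, the slow emitter is now $B$, which emits from $|0\rangle$ into $|2\rangle$. Its light interferes with that of the repeatedly excited atom $C$. No pumping or projection is needed.

After a click, one further attempt is made in which $A$ and $C$ each emit if they are in $|0\rangle$. Their fibers meet on a 50:50 beam splitter, and a third click heralds success.

Every unwanted term left by stage 2 has both $A$ and $C$ in $|1\rangle$, so it cannot produce the third click. For $z=1$ the output is exactly $(|120\rangle+|011\rangle)/\sqrt2$, and Appendix A gives

$$r\ge\frac{4p^3x(1-px)\,\bar b^2\,(1-Npb/2)}{1+(N+1)p(2x+b)}.\tag{8}$$

With the parameters used for Eq. (7), this bound is asymptotic to $4p^3$, sixteen times the rate of the three-photon analyzer. Each history contains one detected photon from each node. The phases of the three fibers therefore cancel if they are constant during one sequence.

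## Limit on the entanglement rate

We now ask whether any protocol can do better with the same kind of node. The model, stated precisely in Methods, has two restrictions. Emission erases a node's earlier entanglement unless the photon is collected. The station counts photons and stores no quantum state. The number of atomic levels and optical modes, the local operations and the classical feed-forward are unrestricted.

Let $r^*(p,\delta)$ be the supremum of the rate over all such protocols with average GHZ fidelity at least $1-\delta$.

**Theorem.** *Define*

$$\kappa(\delta)=\begin{cases}\dfrac{4}{1-2\sqrt{\delta(1-\delta)}},&0<\delta\le\frac1{10},\\[3mm]\dfrac{6}{1-4\delta},&\frac1{10}\le\delta<\frac14.\end{cases}\tag{9}$$

*For $0<\delta<1/4$ and $p\le1/10$,*

$$r^*(p,\delta)\le\kappa(\delta)\,p^2(1+5p).\tag{10}$$

*The bound is asymptotically attained: $r^*(p,\delta)/p^2\to\kappa(\delta)$ as $p\to0$.*

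Appendix B proves attainability, and Appendices C and D prove the bound. Since $\kappa(\delta)\to4$ as $\delta\to0$, the constant in Eq. (7) is optimal.

The constant has a simple interpretation. Entangled pairs are created at a rate of at most about $2p$. Each pair offers one photon, which is detected with probability $p$. The history containing that photon must make up half of the GHZ state, which gives $2\times2p\times p$.

The fidelity $3/4$ is a sharp threshold. Below it, a single click suffices and a rate proportional to $p$ is available (Appendix B). Above it, a rate proportional to $p$ requires a resource outside the model, such as the memory qubit of Ref. [3].

## Outlook

The gains in Table I are per attempt and assume ideal emitters. They are not predictions for an existing apparatus, and slower attempts would reduce them in proportion. We have not designed a pulse sequence for a particular species.

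The two-click protocol makes demands that the experiment of Ref. [1] avoids. It needs a fast optical switch, atomic coherence over $N$ attempts, and stable optical phases between the nodes. Phase-stable single-photon entanglement has been demonstrated with trapped ions [13,14].

If phase noise, mode mismatch and recoil reduce the coherence of $|\xi\rangle$ by a factor $V$, the fidelity becomes $(1+z^2+2zV)/2Z$. Level $|0\rangle$ of atom $A$ must also be kept free of stray population. Stage 2 favors it over $|1\rangle$ by a factor $Nb$, about ten in the two-click rows of Table I.

Three questions remain open: the exact optimum at finite $p$, whether a phase-locked laser at the station can beat Eq. (10), and the optimal rate for more than three nodes.

## Methods

**Nodes.** Each node is a quantum system of arbitrary finite dimension. In one attempt, node $j$ undergoes the isometry

$$V_j=K_j\otimes|\varnothing\rangle+\big(\sqrt p\,|w_j\rangle+\sqrt q\,|w_j'\rangle\big)\langle e_j|,\qquad K_j^\dagger K_j=1-|e_j\rangle\langle e_j|.\tag{11}$$

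Here $|\varnothing\rangle$ is the vacuum of the fiber and the environment. The vector $|e_j\rangle$, of norm at most one, is the state from which the node emits. An idle node has $|e_j\rangle=0$.

The unit vector $|w_j\rangle$ is any state of the atom and one photon reaching the station, with the environment in vacuum. The unit vector $|w_j'\rangle$ is any state of the atom and an excited environment, with the fiber in vacuum. Equation (11) covers weak excitation, decay into several levels, and the polarization-entangled emission of Ref. [1].

**Station.** After each attempt the station measures the arriving light and broadcasts the outcome. Its measurement operators commute with the total photon number and are otherwise arbitrary. This includes linear optics with counters or threshold detectors, dark counts, and ancillary Fock states. It excludes mixing with phase-locked laser light, which the three-node version of Ref. [6] uses.

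**Protocols.** The nodes start unentangled. Between attempts they may perform any local operations with classical communication, and all settings may depend on the record so far. After a random number $T$ of attempts, each node outputs a qubit. The rate is $r=1/\mathbb E[T]$, with all failed attempts included in $T$. For the explicit protocols we assume indistinguishable photons, number-resolving detectors, and compensation of known phases.

## Appendices

### A. Heralded states

**Stage 1.** A click on the side of $A$ requires that no photon arrive from $C$. This has probability $1-px$ and leaves $C$ unentangled.

If neither $A$ nor $B$ loses a photon, the two detectors on that side herald

$$\sqrt{p/2}\,\Big(\sqrt{x\bar b}\,|10\rangle\pm\sqrt{\bar xb/2}\,|01\rangle\Big).$$

If both emit, the state is $|11\rangle$. The click then comes from $A$ with weight $xb\,pq$, or from $B$ with weight $xb\,pq/2$.

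Summing over detectors and over the two sides gives Eq. (3), multiplied by $2p(1-px)$. The probability of a click is at most the mean number of arrivals, $p(2x+b)$.

**Stage 2.** Suppose the first detection is a click in attempt $t$. The earlier attempts contribute a factor $(1-pb)^{t-1}$ from $C$. Starting from $|1\rangle$, atom $A$ emits in attempt $t$ with amplitude

$$\sqrt{\frac{N-t+1}{N}}\,\sqrt{\frac1{N-t+1}}=\frac1{\sqrt N}.$$

If $A$ emitted earlier or has not yet emitted, it is in $|3\rangle$ or $|1\rangle$ and is rejected. The surviving contributions, summed over both detectors, are listed below.

| State of $AB$ | Event in attempt $t$ | Result | Weight |
|---|---|---|---|
| $10$ in $\chi$ | only $A$ emits, detected | $200$ | $px\bar b^2/N$ |
| $01$ in $\chi$ | only $C$ emits, detected | $011$ | $p\bar xb^2/2$ |
| $10$ in $\chi$ | both emit, one lost | $201$ | $2pqxb\bar b/N$ |
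| $11$ | only $A$ emits, detected | $210$ | $3pqxb\bar b/2N$ |
| $11$ | both emit, one lost | $211$ | $3pq^2xb^2/N$ |

The first two rows leave the same environment and detector records, so they add coherently. The other rows are distinguished by their lost photons. Dividing by the first weight gives Eq. (5), independently of $t$.

The acceptance probability per stage-1 attempt is therefore

$$S=2p^2x(1-px)\bar b^2Z\sigma,\qquad\sigma=\frac1N\sum_{t=0}^{N-1}(1-pb)^t\ge1-\frac{Npb}2.$$

A cycle consists of one stage-1 attempt and, with probability at most $p(2x+b)$, up to $N$ more attempts. Cycles are independent and identically distributed, so $\mathbb E[T]$ is the mean cycle length divided by $S$. This proves Eq. (6).

**Three-click protocol.** Consider the atoms after the stage-2 click.

- If $A$ is in $|0\rangle$, then $B$ started in $|1\rangle$ and could not emit. The click came from $C$, and the state is $|011\rangle$ with weight $p\bar xb^2/2$.
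- If $C$ is in $|0\rangle$, the click came from $B$, which therefore started in $|0\rangle$. The state is $|120\rangle$ with weight $px\bar b^2/N$.
- In all other cases, $A$ and $C$ are both in $|1\rangle$.

The first two terms are coherent and have equal weights for $z=1$. In the last attempt each emits exactly one photon, while the remaining terms emit none. A click therefore heralds an exact GHZ state, after a sign correction. The acceptance probability is $4p^3x(1-px)\bar b^2\sigma$, and a cycle has at most $N+1$ additional attempts. This proves Eq. (8).

### B. Attainable rates

**Infidelity up to $1/10$.** Fix $z\in[1,2]$ and take $u=p^{1/4}$, $N=\lceil p^{-3/4}\rceil$. By Eq. (6), as $p\to0$,

$$1-\mathcal F\to\delta_z=\frac{(z-1)^2}{2(1+z^2)},\qquad\liminf\frac r{p^2}\ge2(1+z^2).$$

Since $1-2\sqrt{\delta_z(1-\delta_z)}=2/(1+z^2)$, the rate coefficient equals $\kappa(\delta_z)$. The value $\delta_z$ increases continuously from $0$ to $1/10$. Letting it approach $\delta$ from below proves attainability for $\delta\le1/10$.

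**Infidelity between $1/10$ and $1/4$.** We use the known single-click preparation of a W state [15]. All three atoms are excited with probability $\epsilon$, and their light is mixed on a symmetric three-port.

A click has probability $3p\epsilon(1-p\epsilon)^2$. After phase corrections, the state has weight at least $(1-\epsilon)^2$ on $(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$. The rotation $|0\rangle\to|-\rangle$, $|1\rangle\to|+\rangle$, with $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, gives this vector GHZ fidelity $3/4$. A small fixed $\epsilon$ thus yields a rate proportional to $p$ for any $\delta>1/4$.

Now take $\epsilon=\sqrt p$, so that the mean number of attempts is $o(p^{-2})$. Run this protocol with probability $\mu<1$, and otherwise run the two-click protocol with $z=2$. The infidelity tends to at most $\delta'=\mu/4+(1-\mu)/10$, and

$$\liminf\frac r{p^2}\ge\frac{10}{1-\mu}=\frac6{1-4\delta'}.$$

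Letting $\delta'$ approach $\delta$ from below completes the proof of attainability.

**Very small infidelity.** Let $z=1$, $u=\delta/2\le\sqrt p\le0.1$ and $N=\lceil1/(u\sqrt p)\rceil$. Then $1-\mathcal F\le\frac74u+\frac32u^2\le\delta$. We also have

$$Nu\le\frac{1.01}{\sqrt p},\qquad\frac u{3\sqrt p}\le x\le\frac{Nu^2}2,\qquad b\le u.$$

The denominator in Eq. (6) is thus below $2.13$, and $(1-px)\bar b^2(1-Npb/2)>0.77$. With $Z\ge2$, this gives $r>0.48\,up^{3/2}>\delta p^{3/2}/5$.

### C. Bounds on the local GHZ yield

Fix $\lambda\ge4$ and set

$$c=\frac{2(\lambda-1)}{\lambda-2}\in(2,3].$$

For an unnormalized three-qubit vector $\phi$, let $\alpha=|\langle\Psi_{\rm GHZ}|\phi\rangle|$, and let $\beta$ be the norm of its component orthogonal to $|\Psi_{\rm GHZ}\rangle$. Define

$$g(\phi)=\alpha^2-(\lambda-1)\beta^2.$$

For a normalized state of infidelity $\delta$, this equals $1-\lambda\delta$.

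For a vector $\psi$ of the three atoms, define the yield

$$Y(\psi)=\sup\sum_ig(M_i\psi).$$

The supremum runs over families of product operators $M_i=M_i^A\otimes M_i^B\otimes M_i^C$ into three qubits with $\sum_iM_i^\dagger M_i\le1$.

The yield is homogeneous of degree two and obeys $0\le Y(\psi)\le\|\psi\|^2$. Composing two such families gives another. Hence $\sum_lY(O_l\psi)\le Y(\psi)$ for any product operators $O_l$ with $\sum_lO_l^\dagger O_l\le1$.

**Lemma 1.** *If $\psi=\psi_0+m$ and some node is unentangled in $\psi_0$, then $Y(\psi)\le c\|m\|^2$.*

*Proof.* Let $M$ be a product operator. The same node is unentangled in $M\psi_0$, so this vector has GHZ fidelity at most $1/2$. Its components therefore satisfy $\alpha\le\beta$.

By the triangle inequality, the components of $M\psi$ satisfy $\alpha-\beta\le\sqrt2\,\|Mm\|$. If $\alpha\le\beta$, then $g(M\psi)\le0$. Otherwise the identity

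$$\frac{\lambda-1}{\lambda-2}(\alpha-\beta)^2-g=\frac{[\alpha-(\lambda-1)\beta]^2}{\lambda-2}\ge0$$

gives $g(M\psi)\le c\|Mm\|^2$. Summing over the family proves the claim. ∎

The next lemma is a form of the known bound of $3/4$ on the GHZ fidelity of W-class states [16].

**Lemma 2.** *If $\psi=a_A\otimes v_B\otimes v_C+v_A\otimes a_B\otimes v_C+v_A\otimes v_B\otimes a_C$, then $Y(\psi)=0$.*

*Proof.* Product operators preserve this form, so it suffices to show $g\le0$ for such a vector of three qubits. Let $Q_j$ be a traceless qubit observable with eigenvalues $\pm1$ and $Q_jv_j=v_j$. The vector lies in the range of the projector

$$\Pi=\tfrac12+\tfrac14(Q_A+Q_B+Q_C-Q_AQ_BQ_C),$$

which selects the states with at most one eigenvalue $-1$.

The single-qubit marginals of the GHZ state are maximally mixed, so $\langle\Psi_{\rm GHZ}|\Pi|\Psi_{\rm GHZ}\rangle\le3/4$. The fidelity is therefore at most $3/4$, and $g\le0$ because $\lambda\ge4$. ∎

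### D. Proof of the rate limit

We construct a potential that starts at zero, must reach a value of order one, and grows by at most $O(p^2)$ per attempt.

**Branches.** Resolve the initial state into pure product states and every local operation into product Kraus operators. Resolve the station's measurement into rank-one elements of definite photon number $k$. Measure each node's environment in a basis containing the vacuum. The protocol ignores this extra information, so its statistics are unchanged, and the atoms are always in a pure state.

Let $\psi$ be the normalized state before an attempt. Let $\pi(E)$ be the probability that exactly the nodes in the set $E$ emit.

Each branch has a definite $k$ and a definite set $L$ of nodes that lost a photon. Its unnormalized atomic state is $\psi'=\sum_D\psi'_D$, where $D$ runs over the sets of $k$ nodes outside $L$ whose photons could have arrived. Equation (11) gives three facts.

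1. Every node in $L$ is unentangled in $\psi'$. By Lemma 1, $Y(\psi')=0$ whenever $L\ne\emptyset$.
2. If $k=0$, then $\psi'$ is a product operator applied to $\psi$.
3. Fix $L$, $k$ and a collection $\mathcal D$ of sets $D$. Different sets occupy orthogonal photon states, so summing over station and environment outcomes gives
$$\sum\Big\|\sum_{D\in\mathcal D}\psi'_D\Big\|^2=p^kq^{|L|}\sum_{D\in\mathcal D}\pi(L\cup D).$$

**Potential.** Let $n(\psi)\in\{0,2,3\}$ count the nodes that are entangled with the rest. Define

$$\Phi(\psi)=Y(\psi)+h_{n(\psi)},\qquad h_0=0,\quad h_2=cp(1+5p),\quad h_3=h_2+\frac pq.$$

For $p\le1/10$ we have $h_2\le1.5\,cp$, $h_3\le p(1.5c+10/9)<1$ and $h_3\le2h_2$. Local operations increase neither $n$ nor the mean of $Y$, so they do not increase the mean of $\Phi$.

We claim that the potential $\Phi'$ after any attempt satisfies

$$\mathbb E[\Phi']\le\Phi(\psi)+\Gamma,\qquad\Gamma=2ph_2.\tag{12}$$

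**Case $n=3$.** Let $y$ be the probability that some node emits. There are three kinds of branch.

- The branch without emission contributes at most $Y(\psi)+(1-y)h_3$.
- Branches with emission and no loss have total probability at most $py$, and $\Phi'\le1+h_3$.
- All remaining branches have $\Phi'\le h_2$, by fact 1.

Hence

$$\mathbb E[\Phi']\le Y(\psi)+(1-y)h_3+yh_2+py(1+h_3-h_2)=\Phi(\psi),$$

where we used $p(1+p/q)=p/q=h_3-h_2$.

**Case $n=2$.** Suppose $C$ is the unentangled node, so $\Phi(\psi)=h_2$. Let $y$ be the probability that $A$ or $B$ emits.

Branches with $k=0$ leave $C$ unentangled. If $A$ or $B$ has emitted, they give a product state. Together they contribute at most $(1-y)h_2$.

Branches with $k\ge1$ have total probability at most $p+2py$, and each has $h_n\le h_3$. Their yield can be nonzero only when $L=\emptyset$.

- For $k=1$, node $C$ is unentangled in $\psi'_{\{C\}}$. Lemma 1 and fact 3 bound the total yield by $cp\,[\pi(A)+\pi(B)]\le cpy$.
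- For $k\ge2$, node $A$ or $B$ has emitted. The total yield is at most the total probability, which is at most $p^2y$.

Therefore

$$\mathbb E[\Phi']\le h_2+ph_3+y\,(2ph_3+cp+p^2-h_2).$$

The bracket is nonpositive because $2ph_3+p^2\le(3c+29/9)p^2\le5cp^2$. Since $ph_3\le\Gamma$, Eq. (12) holds.

**Case $n=0$.** Now $\Phi(\psi)=0$ and the nodes emit independently. Label them so that their emission probabilities obey $x_A\le x_B\le x_C$. Let $s_i$ be the probability that exactly $i$ nodes emit.

Branches with $k=0$ or $|L|\ge2$ give product states. The others are bounded as follows.

| Branches | Probability | Bound on $h_n$ | Bound on total yield |
|---|---|---|---|
| one lost, $k=1$ | $2pqs_2$ | $h_2$ | $0$ (fact 1) |
| one lost, $k=2$ | $3p^2qs_3$ | $h_2$ | $0$ (fact 1) |
| none lost, $k=1$ | $ps_1$ | $h_3$ | $0$ (Lemma 2) |
| none lost, $k=2$ | $p^2s_2$ | $h_3$ | $cp^2[\pi(AB)+\pi(AC)]$ |
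| none lost, $k=3$ | $p^3s_3$ | $h_3$ | $p^3s_3$ |

The fourth row uses Lemma 1 with $\psi_0=\psi'_{\{B,C\}}$, in which $A$ is unentangled. The ordering of the nodes gives $\pi(AB)\le\pi(AC)$ and

$$\pi(AC)^2=x_A^2\bar x_B^2x_C^2\le(x_Ax_Bx_C)(\bar x_A\bar x_Bx_C)\le s_3s_1.$$

Thus $\pi(AB)+\pi(AC)\le2\sqrt{s_1s_3}\le s_1/2+2s_3$. Collecting terms,

$$\mathbb E[\Phi']\le s_1\Big[ph_3+\frac{cp^2}2\Big]+s_2\big[2pqh_2+p^2h_3\big]+s_3\big[2cp^2+3p^2qh_2+p^3(1+h_3)\big].$$

Each bracket is at most $\Gamma=2cp^2+10cp^3$:

- the first because $1/q\le1+2p\le c/2+5cp$;
- the second because $h_3\le2h_2$;
- the third because $3p^2qh_2+p^3(1+h_3)\le5.5\,cp^3$.

Since $s_1+s_2+s_3\le1$, this proves Eq. (12).

**Summing over attempts.** We may assume $\mathbb E[T]<\infty$. Let $\Phi_t$ be the potential after attempt $t$ and the local operations that follow it, with $\Phi_0=0$. Equation (12) gives

$$\mathbb E[\Phi_{\min(T,t)}]\le\Gamma\,\mathbb E[\min(T,t)].$$

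The potential is bounded, so letting $t\to\infty$ gives $\mathbb E[\Phi_T]\le\Gamma\,\mathbb E[T]$.

The protocol's output map is one of the families in the definition of $Y$. Average fidelity at least $1-\delta$ therefore implies $\mathbb E[\Phi_T]\ge1-\lambda\delta$. For every $\lambda\ge4$ with $\lambda\delta<1$, we conclude that

$$r\le\frac{4(\lambda-1)}{(\lambda-2)(1-\lambda\delta)}\,p^2(1+5p).$$

For $\delta\ge1/10$, choose $\lambda=4$, which makes the prefactor $6/(1-4\delta)$. For $\delta\le1/10$, choose $\lambda=1+\sqrt{(1-\delta)/\delta}\ge4$, which makes it $4/(\sqrt{1-\delta}-\sqrt\delta)^2$. In both cases the prefactor is $\kappa(\delta)$, proving Eq. (10). ∎
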